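\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[]{The Optimal Constant in the Spectral \\ Limitation of Quadrature Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinerberger showed that a quadrature rule with $n$ nodes and nonnegative weights on a compact $d$-manifold is exact for at most the first $c_dn+o(n)$ Laplacian eigenfunctions, and asked for the optimal $c_d$. We prove that, in every dimension, it is given by the least density of a positive measure on $\R^d$ with a spectral gap, and that it is attained by a dense set of smooth metrics in every conformal class. It equals $2\pi/\sqrt3$, $2\pi^4/3$ and $2^{24}\pi^{12}/12!$ for $d=2,8,24$, and it grows at least quadratically. For real weights we prove that no linear bound holds at all.
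\end{abstract}

\maketitle

\section{Introduction}
\subsection{Counting eigenfunctions.} Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $d\geq2$ without boundary. Let $\phi_0,\phi_1,\dots$ be a real orthonormal basis of eigenfunctions of $L=-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\leq\dots$. We write $k_g(n)$ for the largest $k$ such that some $n$ points and weights $a_i\geq0$ satisfy
$$ \sum_{i=1}^n a_i\phi_j(x_i)=\int_M\phi_j\,dx \qquad \mbox{for all}~0\leq j\leq k.$$
Steinerberger \cite{stein} proved that
$$ k_g(n)\leq c_dn+o(n) \qquad \mbox{with} \qquad c_d=\frac{(d/2+1)^{d/2+1}}{\Gamma(d/2+1)}.$$
Another proof of a linear bound is due to Brandolini, Gariboldi \& Gigante \cite{bgg}. A node carries $d+1$ parameters, and on $\mathbb S^2$ the resulting prediction $3n$ agrees with computations (McLaren \cite{mclaren}, Ahrens \& Beylkin \cite{ahrens}). Accordingly, \cite{stein} asks whether the optimal $c_d$ is $d+1$, whether it is at least of linear growth, and whether $(3+\eps)n$ is out of reach on $\mathbb S^2$.

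More is known on homogeneous spaces. On spheres there are the linear programming bounds of Delsarte, Goethals \& Seidel \cite{dgs} and Yudin \cite{yudin}; for recent progress see Cheng \& Yu \cite{cheng} and Salmon \cite{salmon}. On flat tori, lattice rules are dual to lattice packings (see Kuperberg \cite{kup}). The analogous configurations in $\R^d$ are called stealthy, and Cohen, Cohn \& Viazovska \cite{ccv} recently determined the stealthiest ones for $d=8$ and $d=24$.

Two obstacles separate this Euclidean picture from Steinerberger's constant. Optimal Euclidean configurations are not known to be periodic, so they need not fit on any torus. Moreover, a rule that beats $d+1$ solves an overdetermined system, so one cannot expect to remove the errors of a transplanted configuration by moving nodes and weights. We remove them by moving the metric.

\subsection{Main results.} Let $\widehat\varphi(\xi)=\int\varphi(y)e^{-iy\cdot\xi}dy$, let $B_R\subset\R^d$ be the open ball of radius $R$ about the origin, and let $\omega_d=|B_1|$. A \emph{test function} is a Schwartz function whose Fourier transform has compact support in $B_1$. A positive measure $\nu$ on $\R^d$ is \emph{admissible} if $\sup_y\nu(y+B_1)<\infty$ and
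$$ \int_{\R^d}\varphi\,d\nu=\int_{\R^d}\varphi\,dy \qquad \mbox{for every test function}~\varphi.$$
We define
$$ \rho_d=\inf_{\nu~\rm admissible}~\liminf_{R\to\infty}\frac{\#(\supp\nu\cap B_R)}{|B_R|} \qquad\mbox{and}\qquad \gamma_d=\frac{\omega_d}{(2\pi)^d\rho_d}.$$
The first result says that $\gamma_d$ is a sharp threshold for approximate integration on every manifold. Let
$$ E(k,n)=\inf_{x_i\in M,~a_i\geq0}\Bigg(\sum_{j=0}^k\Big|\sum_{i=1}^na_i\phi_j(x_i)-\int_M\phi_j\,dx\Big|^2\Bigg)^{1/2}.$$

\begin{theorem} If $0<c<\gamma_d$, then $E(\lfloor cn\rfloor,n)=O(n^{-A})$ for every $A$. If $c>\gamma_d$, then $\liminf_{n\to\infty}E(\lfloor cn\rfloor,n)>0$.
\end{theorem}

Our main result is that the same constant governs exact integration.

\begin{theorem} Every $(M,g)$ satisfies $k_g(n)\leq\gamma_dn+o(n)$. Conversely, for every $(M,g)$ there is a dense set of $u\in C^\infty(M)$ for which
$$ \limsup_{n\to\infty}\frac{k_{e^{2u}g}(n)}{n}=\gamma_d.$$
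\end{theorem}

Thus the optimal $c_d$ is $\gamma_d$, and no assumption on the topology or the conformal class, nor any open condition on the metric, can lower it. To evaluate it, let $\delta_d$ be the largest density of a lattice sphere packing, and let
$$ \mathrm{LP}_d=\inf\left\{\frac{\omega_d}{2^d}\frac{f(0)}{\widehat f(0)}:~f~\mbox{real Schwartz},~\widehat f\geq0,~\widehat f(0)>0,~f\leq0~\mbox{outside}~B_1\right\}$$
be the packing bound of Cohn \& Elkies \cite{ce}.

\begin{corollary} We have $2^d\delta_d\leq\gamma_d\leq2^d\,\mathrm{LP}_d$. In particular,
$$ \gamma_2=\frac{2\pi}{\sqrt3}\approx3.628,\qquad\gamma_8=\frac{2\pi^4}{3}\approx64.94,\qquad\gamma_{24}=\frac{2^{24}\pi^{12}}{12!}\approx32373,$$
and $cd^2\leq\gamma_d\leq2^{(0.401+o(1))d}$ for a universal $c>0$.
\end{corollary}

The first inequalities are proved below by the usual duality argument (compare \cite{ccv,ce,yudin}), for which we claim no novelty. The rest follows from these known results.
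\begin{itemize}
\item $\delta_8=\mathrm{LP}_8=\pi^4/384$ \cite{via} and $\delta_{24}=\mathrm{LP}_{24}=\pi^{12}/12!$ \cite{ckmrv}.
\item $\delta_2=\mathrm{LP}_2=\pi/\sqrt{12}$. The value of $\mathrm{LP}_2$ is taken from the recent computer-assisted preprint \cite{openai}, which we use only for $\gamma_2\leq2\pi/\sqrt3$.
\item $\delta_d\geq cd^22^{-d}$ \cite{klartag} and $\mathrm{LP}_d\leq2^{-(0.599+o(1))d}$ \cite{cz}.
\end{itemize}
In particular, there are metrics on $\mathbb S^2$, arbitrarily $C^\infty$-close to the round one, for which $n$ nodes integrate the first $3.62n$ eigenfunctions exactly for infinitely many $n$. On the round sphere itself we obtain this only up to an error $O(n^{-A})$, and the exact question there remains open.

Finally, let $k_g^{\pm}(n)$ be defined like $k_g(n)$, but with real weights. On round spheres and flat tori $k_g^\pm(n)\leq2^dn+o(n)$, because otherwise a nonzero polynomial of half the degree vanishes at all nodes and its square is not integrated. One might therefore suspect that positivity is only a technical assumption in \cite{stein}. It cannot be dropped.

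\begin{theorem} For every $(M,g)$ there is a dense set of $u\in C^\infty(M)$ for which
$$ \limsup_{n\to\infty}\frac{k^{\pm}_{e^{2u}g}(n)}{n}=\infty.$$
\end{theorem}

Throughout, $\|\cdot\|$ is the norm of $L^2(M)$, $V_T$ is the span of the $\phi_j$ with $0<\lambda_j\leq T^2$, and $O(T^{-\infty})$ means $O(T^{-A})$ for every $A$. We use Weyl's law $\dim V_T\sim(2\pi)^{-d}\omega_d\vol(M)T^d$ and the standard bounds
\begin{equation}\label{standard}
\sum_{\lambda_j\leq T^2}\phi_j(x)^2\leq CT^d,\qquad\|f\|_{C^m}\leq C_mT^{m+d}\|f\|\quad\mbox{for}~f\in V_T.
\end{equation}

\section{Proof of Theorem 1}
We begin with the Corollary, which also shows that $0<\rho_d<\infty$.

\begin{proof}[Proof of the Corollary] If a lattice $\Gamma$ has minimal distance 1, then by Poisson summation a multiple of the counting measure of $2\pi\Gamma^*$ is admissible. Hence $\gamma_d\geq\omega_d/\det\Gamma$, which is $2^d$ times the packing density of $\Gamma$.

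Now let $\nu$ be admissible with locally finite support, and let $f$ be as in the definition of $\mathrm{LP}_d$. Put $f_\eps=f(\cdot/(1-\eps))$ and $\chi=1_{B_R}*\theta$, where $\theta\geq0$ is Schwartz, $\int\theta=1$ and $\supp\widehat\theta\subset B_\eps$. Admissibility gives $\widehat{\chi\nu}=\widehat\chi$ on $B_{1-\eps}$. Since $\widehat f_\eps\geq0$, $f_\eps\leq f(0)$, and $f_\eps\leq0$ outside $B_{1-\eps}$,
$$ \widehat f_\eps(0)\sum_y\chi(y)^2\nu(\{y\})^2\leq\int f_\eps|\widehat{\chi\nu}|^2d\xi\leq f(0)\int|\widehat\chi|^2d\xi\leq(2\pi)^df(0)|B_R|.$$
Also $\int_{B_R}\chi\,d\nu=|B_R|-O(R^{d-1})$. By Cauchy--Schwarz, the support of $\nu$ has lower density at least $\widehat f_\eps(0)/((2\pi)^df(0))$. Let $\eps\to0$.
\end{proof}

Both halves of Theorem 1 rest on the standard fact that an eigenfunction only interacts with plane waves of its own wavelength.

\begin{lemma} Let $a$ be smooth and compactly supported in a coordinate chart, and let $\eps>0$. If $\big||\xi|_{g(x)}^2-\lambda_j\big|\geq\eps(|\xi|^2+\lambda_j)$ on $\supp a$, then for every $N$
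$$ \Big|\int a(x)\phi_j(x)e^{ix\cdot\xi}dx\Big|\leq C_N(1+|\xi|^2+\lambda_j)^{-N}.$$
\end{lemma}
\begin{proof} After changing $a$ we may integrate against the Riemannian volume. Let $q=|\xi|_g^2-\lambda_j$, and assume $r^2=|\xi|^2+\lambda_j\geq1$. Then
$$ (L-\lambda_j)\big(q^{-1}ae^{ix\cdot\xi}\big)=(a-a_1)e^{ix\cdot\xi},\qquad\|a_1\|_{C^m}\leq C_mr^{-1}\|a\|_{C^{m+2}},$$
with $\supp a_1\subset\supp a$. The left-hand side is orthogonal to $\phi_j$, so we may replace $a$ by $a_1$ and iterate.
\end{proof}

We identify a rule with the measure $\mu=\sum a_i\delta_{x_i}$. We write $E_T(\mu)$ for the $\ell^2$-norm of its errors on the $\phi_j$ with $\lambda_j\leq T^2$. By Weyl's law, Theorem 1 follows from the next two lemmas.

\begin{lemma} For every $\eps>0$ and all large $T$ there is a positive rule $\mu$ with at most $(\rho_d+\eps)\vol(M)T^d$ nodes and $E_T(\mu)=O(T^{-\infty})$. Moreover, there are $c>0$ and an integer $R_1$, independent of $T$, such that $\mu(B(x,R_1/T))\geq cT^{-d}$ for all $x\in M$.
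\end{lemma}
\begin{proof} Let $\delta>0$ be small, and let $\nu$ be admissible with lower density less than $\rho_d+\delta$. By smoothing the indicator functions of a fine triangulation we obtain a finite partition of unity $(\chi_l)$, supported in $(1+\delta)$-bi-Lipschitz charts, with $\sum_l\vol(\supp\chi_l)\leq(1+\delta)\vol(M)$. In the $l$-th chart let $w_l=\chi_l\sqrt{\det g}$. Put $S=(1+\delta)^3T$ and define
$$ \int_Mf\,d\mu=\sum_lS^{-d}\int_{\R^d}(w_lf)\Big(\frac{y-y_l}{S}\Big)d\nu(y).$$
Averaging over $y_l$ in a suitable large ball, we find $y_l$ for which the $l$-th term has at most $(\rho_d+\delta)S^d|\supp w_l|$ nodes. This gives the node count.

Let $\lambda_j\leq T^2$. By Lemma 1, applied to $x^\beta w_l$, the Fourier transform of $w_l\phi_j$ and all its derivatives are $O(|\xi|^{-N})$ for $|\xi|\geq(1+\delta)^2T$. So $(w_l\phi_j)(\cdot/S)$ is a test function plus a function that is $O(T^{-\infty})$ in every Schwartz seminorm. Admissibility now gives $E_T(\mu)=O(T^{-\infty})$.

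Finally, testing $\nu$ against translates of a nonnegative test function, and using $\sup_y\nu(y+B_1)<\infty$ for the tails, shows that $\inf_y\nu(y+B_{R_0})>0$ for some $R_0$. Since $\max_l\chi_l$ is bounded below on $M$, the last assertion follows.
\end{proof}

\begin{lemma} If positive rules $\mu_T$ with $n_T$ nodes satisfy $E_T(\mu_T)\to0$ along a sequence $T\to\infty$, then $\liminf n_TT^{-d}\geq\rho_d\vol(M)$.
\end{lemma}
\begin{proof} We may assume that $n_TT^{-d}\to\rho\vol(M)<\infty$. Choose $x\in M$ at random according to volume, with a measurably chosen orthonormal frame. For a fixed $r$ below the injectivity radius, let
$$ \nu_T=T^d\sum_{d(x,x_i)<r}a_i\,\delta_{T\exp_x^{-1}(x_i)}.$$
The total mass of $\mu_T$ is bounded, so Fubini's theorem gives
\begin{equation}\label{fubini}
\mathbb E\int(1+|y|)^{-d-1}d\nu_T\leq C,\qquad\mathbb E\,\#(\supp\nu_T\cap B_R)\to\rho|B_R|.
\end{equation}
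Fix a test function $\varphi$ and put $\varphi_x(\exp_xy)=\chi(y)T^d\varphi(Ty)$, where the cutoff $\chi$ equals 1 near 0. If $\supp\chi$ is small enough, then Fourier inversion and Lemma 1 give $\langle\varphi_x,\phi_j\rangle=O(\lambda_j^{-N})$ for $\lambda_j>T^2$, uniformly in $x$. Let $w$ be the projection of $\mu_T-dx$ onto the eigenfunctions with $\lambda_j\leq T^2$, so that $\|w\|=E_T(\mu_T)$. Then
$$ \mathbb E\Big|\int_M\varphi_x\,d\mu_T-\int_M\varphi_x\Big|\leq\mathbb E\int_M|\varphi_xw|+o(1)\leq C\|w\|+o(1)\to0.$$
With \eqref{fubini}, this shows that $\int\varphi\,d\nu_T\to\int\varphi\,dy$ in mean.

By \eqref{fubini}, a subsequence of $\nu_T$ converges in law, in the vague topology, to a random measure $\nu$ with $\int(1+|y|)^{-d-1}d\nu<\infty$ almost surely, and the tails of Schwartz functions are uniformly negligible. So almost surely $\int\varphi\,d\nu=\int\varphi\,dy$ for a countable dense set of test functions, and hence for all of them. Translates of a nonnegative test function show that $\nu$ is admissible. The number of support points in an open ball is lower semicontinuous, so $\mathbb E\,\#(\supp\nu\cap B_R)\leq\rho|B_R|$. Fatou's lemma gives $\rho_d\leq\rho$.
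\end{proof}

\section{Proof of Theorem 2}
The upper bound is contained in Theorem 1. For the converse we add to the conformal factor tiny ripples, much shorter than the wavelength $1/T$, each centered at a node. Moving a node gives access only to the first derivatives of an eigenfunction at that node. The ripples give access to derivatives of any fixed order, and this supplies the missing parameters. Exactness achieved at earlier stages is preserved by transversality, in the spirit of Colin de Verdi\`ere \cite{cdv}.

\subsection{The equations.} Suppose that $\lambda_k<\lambda_{k+1}$, and let $V=\operatorname{span}(\phi_1,\dots,\phi_k)$. The positive Laplacian of $e^{2u}g$ is
$$ L_uf=e^{-2u}\big(Lf-(d-2)\langle\nabla u,\nabla f\rangle\big).$$
For small $u$, let $\Pi_u$ be its spectral projection for the eigenvalues numbered $1,\dots,k$, and let $\Pi=\Pi_0$. Then $\Pi_u$ maps $V$ isomorphically onto the range of $\Pi_u$. For a finitely supported real measure $\mu$ we define $\Phi(u,\mu)\in V^*\cong V$ by
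$$ \Phi(u,\mu)f=\int_M\Pi_uf\,d\mu.$$
We call $\mu$ a \emph{rule of order $k$} for $g$ if $\lambda_k<\lambda_{k+1}$, $\mu(M)>0$ and $\Phi(0,\mu)=0$. A positive multiple of $\mu$ then integrates $\phi_0,\dots,\phi_k$ exactly. Likewise, $\Phi(u,\mu)=0$ expresses exactness for $e^{2u}g$.

A finite family of rules, of various orders, is \emph{regular} if the combined map formed by their $\Phi$'s has surjective derivative with respect to $u$ and the weights. The empty family is regular. Replacing the base metric by a nearby conformal one multiplies these maps by invertible matrices depending smoothly on $u$. This does not affect surjectivity of the derivative at a zero.

We work under the assumption
\begin{equation}\label{gap}
\lambda_k\leq T^2\qquad\mbox{and}\qquad\lambda_{k+1}-\lambda_k\geq T^{-d}.
\end{equation}
It holds with $T^2=\lambda_k$, and so with $V=V_T$, for infinitely many $k$. Otherwise $\lambda_k^{1+d/2}=O(k)$, contrary to Weyl's law.

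Under \eqref{gap}, for large $T$, there is a contour of length $O(T^2)$ enclosing exactly $\lambda_1,\dots,\lambda_k$ on which the resolvent of $L$ has norm $O(T^{d+2})$ from the Sobolev space $H^d$ to $H^{d+2}$. By a Neumann series,
\begin{equation}\label{holo}
\Pi_u:V\to C(M)~\mbox{is holomorphic in $u$ and $O(T^{d+4})$ for}~\|u\|_{C^{d+1}}\leq cT^{-d-2},
\end{equation}
and the spectral gap stays open for real $u$ in this range. Let $D_\psi$ be the derivative of $\Pi_u|_V$ at $u=0$ in the direction $\psi$. Differentiating $L_u\Pi_u=\Pi_uL_u$ and $\Pi_u^2=\Pi_u$ gives
\begin{equation}\label{sylvester}
LD_\psi-D_\psi L=(I-\Pi)P_\psi,\qquad\Pi D_\psi=0,
\end{equation}
where $P_\psi f=2\psi Lf+(d-2)\langle\nabla\psi,\nabla f\rangle$.

\subsection{The effect of a ripple.} Let $\mathcal S_0$ be the space of functions on $\R^d$ with Fourier transform in $C_c^\infty(\R^d\setminus\{0\})$. It is preserved by differentiation, by multiplication by polynomials, and by the inverse of the Euclidean Laplacian. In normal coordinates $x$ at a point $z\in M$, a \emph{ripple} is a function
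$$ \psi(x)=\chi(x)\Psi(x/h),\qquad\Psi\in\mathcal S_0~\mbox{real},$$
where $\chi$ is a fixed cutoff equal to 1 near 0. When $d=2$, $P_\psi f$ depends only on $Lf$. For this reason we set, for $f\in V$,
\begin{align*}
F&=f, & \kappa&=1, & m(\zeta,\xi)&=\frac{i(d-2)\,\zeta\cdot\xi-2\,\xi\cdot\xi}{|\zeta|^2-2i\,\zeta\cdot\xi} && \mbox{if}~d\geq3,\\
F&=Lf, & \kappa&=h^2, & m(\zeta,\xi)&=\frac{2}{|\zeta|^2-2i\,\zeta\cdot\xi} && \mbox{if}~d=2.
\end{align*}
In both cases $\|f\|\leq C\|F\|$. We regard $m$ as a power series in $\xi$ and define, for a polynomial $p$,
$$ \mathcal D_\Psi p(y)=(2\pi)^{-d}\int_{\R^d}\widehat\Psi(\zeta)e^{i\zeta\cdot y}\,[m(\zeta,\partial)p](y)\,d\zeta.$$

\begin{lemma} Fix $\Psi$ and $H\geq2d$. There are $b_{\alpha,j}\in\mathcal S_0$, depending only on $g,z,\Psi$ and bounded in the Schwartz space uniformly in $z$, with the following property. For every $A$ and every sufficiently large $N$, if \eqref{gap} holds and $T^{-H}\leq h\leq T^{-2d}$, then for $f\in V$, uniformly on $M$,
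$$ D_\psi f=\kappa\chi(x)\sum_{|\alpha|+j\leq N}h^{|\alpha|+j}\,\frac{\partial^\alpha F(z)}{\alpha!}\,b_{\alpha,j}(x/h)+O(T^{-A}\|f\|).$$
Moreover, $b_{\alpha,0}=\mathcal D_\Psi y^\alpha$, and $b_{0,j}=0$ for all $j$ if $d\geq3$.
\end{lemma}
\begin{proof} Let $d\geq3$. In the variable $y=x/h$, the operators $h^2L$ and $h^2P_\psi$ have formal expansions $\mathcal L=\sum h^j\mathcal L_j$ and $\mathcal P=\sum h^j\mathcal P_j$. Here $\mathcal L_0=-\Delta_y$, the operator $\mathcal L_j$ has polynomial coefficients and shifts the degree of homogeneous polynomials by $j-2$, and $\mathcal P_j$ maps polynomials into $\mathcal S_0$. Since $\mathcal L_0$ is invertible on $\mathcal S_0$, the operator $\mathcal L$ is invertible on $\mathcal S_0[[h]]$. Put
$$ \mathcal D=\sum_{r\geq0}\mathcal L^{-r-1}\mathcal P\mathcal L^r,\qquad\mathcal Dy^\alpha=\sum_{j\geq0}h^jb_{\alpha,j}.$$
Only terms with $2r\leq|\alpha|+j$ contribute to $b_{\alpha,j}$. The sum telescopes to $\mathcal L\mathcal D-\mathcal D\mathcal L=\mathcal P$, and $\mathcal D1=0$.

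Let $\widetilde Df$ be the main term in the statement. By the formal identity and Taylor's formula,
$$ \|L\widetilde Df-\widetilde DLf-P_\psi f\|_{H^d}\leq C_Nh^{N-1-d}\|f\|_{C^{N+d+3}}.$$
By \eqref{standard} and $hT\leq T^{-1}$, this is below any prescribed power of $T^{-1}$, times $\|f\|$, once $N$ is large. All moments of functions in $\mathcal S_0$ vanish, so Taylor's formula also gives $\|\Pi\widetilde Df\|_{C^0}=O(T^{-\infty}\|f\|)$. Now compare with \eqref{sylvester} for $f=\phi_j$, and invert $L-\lambda_j$ on $V^\perp$ at a cost of $O(T^d)$. This proves the expansion.

To find the leading term, take $\Psi=e^{i\zeta\cdot y}$ and the generating function $e^{\xi\cdot y}$ of the monomials. With $Q=|\zeta|^2-2i\zeta\cdot\xi$, the operator $\sum_r\mathcal L_0^{-r-1}\mathcal P_0\mathcal L_0^r$ multiplies $e^{\xi\cdot y}$ by
$$ e^{i\zeta\cdot y}\,\big(i(d-2)\zeta\cdot\xi-2\xi\cdot\xi\big)\sum_{r\geq0}\frac{(-\xi\cdot\xi)^r}{(Q-\xi\cdot\xi)^{r+1}}=e^{i\zeta\cdot y}\,m(\zeta,\xi).$$
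Integrating against $\widehat\Psi$ gives $b_{\alpha,0}=\mathcal D_\Psi y^\alpha$. For $d=2$ we have $h^2P_\psi f=h^2\cdot2\psi F$, and the same argument applies to $F$, with $\mathcal P$ equal to multiplication by $2\Psi$.
\end{proof}

\begin{lemma} Let $\sigma=\sum c_i\delta_{y_i}$ be a nonzero, finitely supported real measure on $\R^d$. Let $p\neq0$ be a real polynomial, with $p(0)=0$ if $d\geq3$. Then $\int\mathcal D_\Psi p\,d\sigma\neq0$ for some real $\Psi\in\mathcal S_0$.
\end{lemma}
\begin{proof} For $q$ homogeneous of degree $N$ we have $(\zeta\cdot\partial)^Nq=N!\,q(\zeta)$. Expanding $m$ gives, for $d\geq3$ and $N\geq1$,
$$ [m(\zeta,\partial)q](0)=\frac{(2i)^N}{2|\zeta|^{2N}}\Big((d-2)N!\,q(\zeta)+(N-2)!\,|\zeta|^2\Delta q(\zeta)\Big),$$
where the second term is absent if $N=1$. If $Y$ is harmonic and homogeneous of degree $l$, then $|\zeta|^2\Delta$ multiplies $|\zeta|^{2r}Y$ by $2r(2r+2l+d-2)\geq0$. So the expression is nonzero whenever $q\neq0$. For $d=2$ and $N\geq0$ it equals $2(2i)^NN!\,q(\zeta)|\zeta|^{-2N-2}$, which is again nonzero.

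Different $N$ give different homogeneities in $\zeta$. Applying this to $p(y_i+\cdot)$, we see that each $r_i(\zeta)=[m(\zeta,\partial)p](y_i)$ is a nonzero rational function. Distinct exponentials are linearly independent over the rational functions, so $\sum c_ie^{i\zeta\cdot y_i}r_i(\zeta)$ does not vanish identically. This gives a complex $\Psi$, and its real or imaginary part will do.
\end{proof}

\subsection{From approximate to exact rules.} We allow real weights in the next statement, since it is also used for Theorem 3.

\begin{proposition} There is a positive integer $C_1=C_1(d)$ with the following property. Fix a metric $g$, a regular family for $g$, a nonzero finitely supported real measure $\sigma$ on $\R^d$, a number $0<\eps<1$, and integers $R,K\geq1$, $J\geq2$, $H\geq2d$ with
\begin{equation}\label{JR}
C_1R^{J+d}/(J-1)!\leq\eps^2.
\end{equation}
Put $A=C_1H(J+K)$. Suppose that for every large $T$ we are given a set $Z\subset M$ and a finitely supported real measure $\mu$, with $\mu(M)\geq0$ and $|\mu|(M)\leq T^{d+1}$, such that:
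\begin{enumerate}
\item[(i)] $|\int f\,d\mu|\leq T^{-2A}\|f\|$ for all $f\in V_T$;
\item[(ii)] $Z$ is $R/(4T)$-separated, and the balls $B(z,R/T)$, $z\in Z$, cover $M$ up to a set of volume at most $\eps$;
\item[(iii)] for each $z\in Z$ there are $h=h_z\in[T^{-H},T^{-2d}]$ and $a\geq T^{-d-1}$ such that, in normal coordinates at $z$, every Schwartz function $b$ satisfies
$$ \Big|\frac1a\int_{B(z,Th)}b(x/h)\,d\mu(x)-\int b\,d\sigma\Big|\leq\frac{\|\nabla b\|_\infty}{T}.$$
\end{enumerate}
Then there are arbitrarily large $T$ for which we can find $u\in C^\infty(M)$ with $\|u\|_{C^K}\leq1/T$, changes of size at most $1/T$ in the weights of the given family, and a positive measure $\tau'$ with at most $C_g\eps T^d$ atoms, such that the modified family together with $\mu+\tau'$ is a regular family for $e^{2u}g$. The new rule has order $\dim V_T$, and $C_g$ depends only on $g$.
\end{proposition}

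\begin{proof} Let $T^2=\lambda_k\to\infty$ subject to \eqref{gap}, so that $V=V_T$. Unless stated otherwise, implicit constants depend on all the fixed data. Remove from $Z$ the boundedly many points within $1/T$ of a node of the given family. The union $G$ of the remaining balls $B(z,R/T)$ satisfies $\vol(M\setminus G)\leq2\eps$.

\smallskip
\emph{Step 1: ripples detect derivatives.} Consider the polynomials of degree at most $J$, without constant term if $d\geq3$, and let $|p|$ be the largest absolute value of a coefficient of $p$. By Lemma 5 there are finitely many real $\Psi_l\in\mathcal S_0$ with
$$ \max_l\Big|\int\mathcal D_{\Psi_l}p\,d\sigma\Big|\geq c|p|\qquad\mbox{for all such}~p.$$
Let $\psi_{z,l}$ be the ripple with center $z$, scale $h_z$ and profile $\Psi_l$. Define a linear map from $V$ to a Euclidean space by
$$ \Lambda f=\Big(\int_MD_{\psi_{z,l}}f\,d\mu\Big)_{z,l}.$$
Fix $z$, and let $p(y)$ be the Taylor polynomial of degree $J$ of $F(hy)$, with the constant term dropped if $d\geq3$. Insert the expansion of Lemma 4. Nodes outside $B(z,Th)$ contribute $O(T^{-\infty}\|F\|)$ to its main term, by Schwartz decay. Using (iii) for the other nodes, and \eqref{standard} for the terms with $|\alpha|>J$, we get
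$$ \frac{(\Lambda f)_{z,l}}{a\kappa}=\int\mathcal D_{\Psi_l}p\,d\sigma+O(|p|/T)+O\big((hT)^{J+1}T^d\|F\|\big).$$
Solve for $|p|$ and divide by $(hT)^J$. With $e=d+2+H(J+2)$, this gives
$$ \max_{1\leq|\alpha|\leq J}T^{-|\alpha|}|\partial^\alpha F(z)|\leq CT^{e-1}|\Lambda f|+CT^{-1}\|F\|.$$
Let $W\subset V$ be spanned by the eigenvectors of $\Lambda^*\Lambda$ with eigenvalue below $T^{-2e}$. Then
\begin{equation}\label{jets}
|\partial^\alpha F(z)|\leq CT^{|\alpha|-1}\|F\|\qquad\mbox{for}~f\in W,~z\in Z,~1\leq|\alpha|\leq J.
\end{equation}

\smallskip
\emph{Step 2: $W$ is small.} Let $f\in W$ and $r=R/T$. By \eqref{jets} and Taylor's formula along geodesics,
$$ \sup_{B(z,r)}|LF|\leq O(T\|F\|)+\frac{r^{J-1}}{(J-1)!}\sup_{B(z,r)}|\nabla^{J-1}LF|.$$
For large $T$, the rescaled Sobolev inequality for the tensor $X=\nabla^{J-1}LF$ reads
$$ r^d\sup_{B(z,r)}|X|^2\leq C(d)\sum_{j=0}^dr^{2j}\int_{B(z,r)}|\nabla^jX|^2.$$
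The overlap of these balls is bounded in terms of $d$. Moreover, $\|\nabla^jv\|\leq(1+o(1))T^j\|v\|$ for $v\in V$ and fixed $j$, because $(\nabla^j)^*\nabla^j-L^j$ has order less than $2j$. Summing over $z$ and using \eqref{JR} with $C_1$ large,
$$ \|LF\|_{L^2(G)}\leq\Big(\frac{C(d)R^{J+d}}{(J-1)!}+o(1)\Big)T^2\|F\|\leq\frac{\eps^2}{2}T^2\|F\|.$$
If in addition $f\perp V_{\eps T}$, then $\|LF\|\geq\eps^2T^2\|F\|$, so at least half of $\|LF\|^2$ comes from $M\setminus G$. The map $f\mapsto LF$ is injective from $V$ to $V$. Summing over an orthonormal basis of the image of $W\cap V_{\eps T}^\perp$ and using \eqref{standard}, we obtain
$$ w:=\dim W\leq\dim V_{\eps T}+2\int_{M\setminus G}\sum_{\lambda_j\leq T^2}\phi_j^2\,dx\leq C_g\eps T^d.$$

\smallskip
\emph{Step 3: extra nodes take care of $W$.} Let $e_x\in W$ represent evaluation at $x$ on $W$. Choose $x_1,\dots,x_w$ maximizing $|\det(e_{x_1},\dots,e_{x_w})|$. By Cramer's rule, every $e_x$ has coordinates in $[-1,1]$ in this basis. Hence every $f=\int f(x)e_x\,dx\in W$ has coordinates $O(\|f\|)$.

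Let $v=\sum e_{x_i}$. By \eqref{standard}, the measure $(1-T^{-4d}v)\,dx$ is positive. Since functions in $W$ have mean zero, the integral of $e_x$ against it is $-T^{-4d}v$. By Carath\'eodory's theorem, a positive measure with at most $w+1$ atoms has the same mass and the same integral. Adding $T^{-4d}\sum\delta_{x_i}$ gives a nonzero positive measure $\tau$ of bounded mass. It has at most $2w+1$ atoms, annihilates $W$, and has weight at least $T^{-4d}$ at each $x_i$.

\smallskip
\emph{Step 4: solving the equations.} Let $\Phi_{\rm old}$ be the combined map of the given family. By regularity, there is a fixed finite-dimensional space of variations $t$, each consisting of a smooth function $u_t$ and a change of the old weights, on which the derivative $S_0$ of $\Phi_{\rm old}$ is an isomorphism. Put $\eta=T^{-A}$. The unknown is $X=(t,s,\beta)$ with $s\in\Lambda(W^\perp)$ and $\beta\in\R^w$, where $W^\perp$ is taken in $V$. Set
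$$ u=u_t+\sum s_{z,l}\psi_{z,l},\qquad\tau'=\eta\tau+\sum\beta_i\delta_{x_i},\qquad\mathcal F(X)=\big(\Phi_{\rm old},\,\Phi(u,\mu+\tau')\big).$$
In this step $T^*$ denotes a power of $T$ with exponent at most $C(d)HJ$, where $C(d)$ does not depend on $C_1$. Constants are absorbed into it. We have $\|u\|_{C^{d+1}}\leq T^*|X|$. By \eqref{holo} and Cauchy's estimates, the first two derivatives of $\mathcal F$ are at most $T^*$ on a ball of radius $1/T^*$.

Apply Lemma 4 to the spectral spaces of the old rules. The old nodes are at distance at least $1/T$ from $Z$, so $\partial_s\Phi_{\rm old}(0)=O(T^{-\infty})$. Therefore $\mathcal F'(0)=S+O(\eta T^*)$, where
$$ S(t,s,\beta)=\Big(S_0t,~S_1t+\Lambda^*s+\sum\beta_i\delta_{x_i}|_V\Big),\qquad\|S_1\|\leq T^*.$$
This system is triangular. The first component determines $t$. Since $\Lambda^*s\in W^\perp$, the $W$-part of the second component then determines $\beta$, by Step 3. Its $W^\perp$-part determines $s$, by the definition of $W$. Hence $S$ is invertible and $\|S^{-1}\|\leq T^*$.

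Because $\tau|_V\in W^\perp$, the point $X_0=-S^{-1}(0,\eta\tau|_V)$ has the form $(0,s_0,0)$, with $|s_0|\leq\eta T^*$. By (i) and Taylor's formula, $|\mathcal F(X_0)|\leq\eta^2T^*$. If $C_1$ is large enough, $X\mapsto X-S^{-1}\mathcal F(X)$ is thus a contraction of the ball of radius $\eta^{3/2}$ about $X_0$. Its fixed point is a zero of $\mathcal F$ at which $\mathcal F'$ is invertible.

At this zero $|\beta|\leq\eta^{3/2}<\eta T^{-4d}$, so $\tau'$ is positive and $\mu+\tau'$ has positive mass. Also $|t|\leq\eta^{3/2}$ and $\|u\|_{C^K}\leq\eta T^*T^{HK}\leq1/T$. All spectral gaps stay open by \eqref{holo}, and the invertibility of $\mathcal F'$ shows that the enlarged family is regular.
\end{proof}

\subsection{Conclusion.}
\begin{proof}[Proof of Theorem 2] Fix a metric $g$, a regular family, $K$ and $\eps$. We check that the rules $\mu$ of Lemma 2 satisfy the hypotheses of the Proposition with $\sigma=\delta_0$. Their mass is bounded, and (i) holds for every $A$.

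Take a maximal $3R_1/T$-separated set $Y\subset M$. For a large integer $Q$, discard those $y\in Y$ for which $B(y,2R_1/T)$ contains more than $Q$ nodes. There are $O(T^d/Q)$ of them. For each remaining $y$, let $z$ be a heaviest node in $B(y,R_1/T)$. Its weight is at least $cT^{-d}/Q\geq T^{-d-1}$. These points $z$ satisfy (ii) with $R=4R_1$, once $Q$ is fixed large enough.

For each $z$, the $Q+1$ annuli $\{h/T<d(x,z)\leq hT\}$ with $h=T^{-2d-3j}$, $0\leq j\leq Q$, are disjoint and lie in $B(y,2R_1/T)$. So one of them contains no node. For this $h$, (iii) holds with $a=\mu(B(z,Th))$ and $H=2d+3Q$. Finally, choose $J$ so large that \eqref{JR} holds.

The Proposition now enlarges the family by a positive rule of order $k=\dim V_T$ with
$$ n\leq(\rho_d+\eps)\vol(M)T^d+C_g\eps T^d$$
nodes. By Weyl's law, $k/n$ exceeds any given number below $\gamma_d$ if $\eps$ is small and $T$ is large.

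Start from any metric in the conformal class and the empty family, and iterate. At stage $m$, add a positive rule with $k_m/n_m\geq\gamma_d-1/m$ and $k_m\geq m$, changing the conformal factor in $C^m$, and the earlier weights, by at most $\eps_m$. We are free to choose each $\eps_m$ after the previous stages. We let them decrease so quickly that the conformal factors converge in $C^\infty$, the weights converge to positive limits, and every gap $\lambda_{k_m}<\lambda_{k_m+1}$ survives. By continuity of the spectral projections, all the rules are exact for the limiting metric. Starting at a large $m$, with $\sum\eps_m$ small, puts this metric in any given $C^\infty$-neighborhood of the initial one.
\end{proof}

\section{Proof of Theorem 3}
With real weights, the approximate rule need not resemble the volume measure. It can be a sparse collection of finite differences, which nearly annihilate all of $V_T$.

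\begin{proof} Fix a metric $g$, a regular family, $K$ and $\eps$. Let $R$ be a large integer and put
$$ J=4R,\qquad H=2d,\qquad q=2A=4dC_1(4R+K),\qquad\sigma=\sum_{i=0}^q(-1)^i\binom qi\delta_{(i,0,\dots,0)}.$$
Since $R^{4R}/(4R)!\leq(e/4)^{4R}$, condition \eqref{JR} holds for large $R$. Let $Z$ be a maximal $R/T$-separated set, so that $\#Z\leq C_gT^dR^{-d}$. Let $\mu$ consist of one copy of $\sigma$ at each $z\in Z$, scaled by $h=T^{-2d}$ in normal coordinates.

Then $\mu(M)=0$ and $|\mu|(M)\leq T^{d+1}$ for large $T$, and (ii) and (iii) hold with $a=1$. For $f\in V_T$, \eqref{standard} gives
$$ \Big|\int f\,d\mu\Big|\leq C\,\#Z\cdot h^q\|f\|_{C^q}\leq CT^{2d-3q}\|f\|\leq T^{-2A}\|f\|,$$
which is (i). The Proposition adds a rule of order $k=\dim V_T\geq c_gT^d$ with
$$ n\leq C_g\big((q+1)R^{-d}+\eps\big)T^d$$
nodes. Since $q$ is linear in $R$ and $d\geq2$, the ratio $k/n$ is as large as we please when $\eps$ is small and $R$ is large. We now iterate as in the proof of Theorem 2, with $k_m/n_m\geq m$, and with changes so small that the total mass of each rule stays positive in the limit.
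\end{proof}

The method has two limitations. It gives exact rules only along a sparse sequence of $n$, since the ripples of one stage must look smooth at the wavelength of the next. It also changes the metric, so it does not determine $\limsup k_g(n)/n$ for a prescribed metric such as the round one on $\mathbb S^2$. Theorems 1 and 2 do show that a bound of $(3+\eps)n$ on the round sphere, if true for small $\eps$, would survive neither errors of size $n^{-A}$ nor arbitrarily small smooth deformations of the metric.

\end{document}
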